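\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Failure of energy reversal by an index shift]{A note on failure of
energy reversal by a shift of summation index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n\geq 2$ and $0\leq \alpha <n$ we give a short proof of the theorem of
Sawyer, Shen and Uriarte-Tuero that energy reversal fails for classical
$\alpha$-fractional singular integrals. One explicit sum of point masses
makes the right side of the reversal inequality exactly zero for all kernels
homogeneous of degree $\alpha-n$ and bounded on the sphere. Neither
smoothness nor cancellation is needed.
\end{abstract}

\maketitle
\tableofcontents

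\section{Introduction}

We start from the result to be reproved, which combines Lemma 2 and
Corollary 1 of \cite{SaShUr3}. The notation is explained in Section
\ref{failure}.

\begin{theorem}[Sawyer, Shen and Uriarte-Tuero]
\label{known}Fix $n\geq 2$, $0\leq \alpha <n$, a cube $J\subset\mathbb{R}^{n}$
and a constant $C_{0}>0$. Once $\gamma$ is large, some positive measure $\mu$
supported off $\gamma J$, and determined by $n$, $\alpha$ and $\gamma$,
violates the reversal inequality (\ref{reversal}) for a suitable $\omega$. It
does so for all vectors of operators with kernels
$\Omega_{\ell}(w/|w|)\,|w|^{\alpha-n}$ in which each $\Omega_{\ell}$ is smooth
and integrates to zero over every great circle.
\end{theorem}

The theorem covers the fractional Riesz transforms, all other smooth odd
kernels of this form, and in the plane the vectors formed from $\cos k\theta$
and $\sin k\theta$, $1\leq k\leq M$. Its interest comes from the two weight
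$T1$ theorem of \cite{SaShUr}, which carries energy conditions as side
hypotheses. Energy reversal is the natural way to deduce these from the
testing and Muckenhoupt conditions. It does hold for Riesz transforms and
suitably dispersed measures \cite{LaWi}, \cite{SaShUr4}, whereas in general
even the energy conditions can fail for a bounded Riesz transform
\cite{SaShUr5}.

Some planar cases of Theorem \ref{known}, extending an example of Lacey,
appeared in \cite[Lemma 9]{SaShUr2}. The general proof in \cite{SaShUr3}
linearizes the kernels, prescribes the Fourier coefficients of an angular
density for $\mu$, and shows that this density is positive by evaluating a
sequence of Toeplitz determinants. Lacey and Wick \cite{LaWi}, following a
suggestion of Tolsa, construct measures whose Riesz transform is small on a
cube of codimension one when $\alpha<2$. They also remark that the Riesz
transform of Lebesgue measure on an affine plane is essentially constant in
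directions parallel to that plane.

That remark is the closest antecedent of our argument, which also rests on
translation along a line. Length measure on a line is not itself enough: its
transforms need not converge when $\alpha\geq n-1$, and truncating it leaves
an error that has to be weighed against $C_{0}$, the size of the kernels and
the Poisson integral of $\mu$. Our point is that homogeneity lets us move
along the line in \emph{unequal} steps. For any two points $a,b$ this gives a
finite measure $\mu$, with compact support as far away as we please, for which
\begin{equation*}
K\ast\mu(a)=\sum_{k\in\mathbb{Z}}K(p_{k})
=\sum_{k\in\mathbb{Z}}K(p_{k+1})=K\ast\mu(b).
\end{equation*}
The points $p_{k}$ and the measure $\mu$ do not depend on the kernel $K$.
Taking $\omega=\delta_{a}+\delta_{b}$ then finishes the proof, in all
dimensions at once and with no error term. The complete argument consists of
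Lemma \ref{shift} and the few lines proving Theorem \ref{main}, and it uses
no outside result. Corollary \ref{line} and the appendix are supplements
which recover two further facts from the proof in \cite{SaShUr3}.

\section{Failure of reversal of energy}\label{failure}

Let $J$ be a cube in $\mathbb{R}^{n}$ with center $c_{J}$, and let
$\mathbb{E}_{J}^{d\omega}$ denote the average over $J$ with respect to a
positive measure $\omega$ with $0<\omega(J)<\infty$. The energy of $\omega$
and the Poisson integral of a positive measure $\mu$ are
\begin{align*}
\mathsf{E}(J,\omega)^{2}&\equiv
\mathbb{E}_{J}^{d\omega(x)}\mathbb{E}_{J}^{d\omega(z)}
\frac{|x-z|^{2}}{|J|^{\frac{2}{n}}},\\
\mathrm{P}^{\alpha}(J,\mu)&\equiv\int_{\mathbb{R}^{n}}
\frac{|J|^{\frac{1}{n}}}{\bigl(|J|^{\frac{1}{n}}+|y-c_{J}|\bigr)^{n+1-\alpha}}
\,d\mu(y).
\end{align*}
Everything will follow from the next identity.

\begin{lemma}
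\label{shift}Let $n\geq2$, $s>0$, $R>1$, and let $a\neq b$ be points of
$\mathbb{R}^{n}$. There is a finite positive measure $\mu\neq0$, supported in
the shell $R|b-a|\leq|y-a|\leq(R+1)|b-a|$, such that
\begin{equation}
\int K(a-y)\,d\mu(y)=\int K(b-y)\,d\mu(y)  \label{equal}
\end{equation}
for every Borel function $K$ that is bounded on the unit sphere and satisfies
$K(\lambda w)=\lambda^{-s}K(w)$ for all $\lambda>0$ and $w\neq0$.
\end{lemma}

\begin{proof}
Put $h=b-a$ and $q=1+\frac{1}{R}$, and choose $v\perp h$ with $|v|=2|h|$. For
$k\in\mathbb{Z}$ set
\begin{equation*}
p_{k}\equiv v+(q^{k}-q^{-k})h,\qquad
t_{k}\equiv\frac{q^{k}}{R}+\frac{q^{-k}}{R+1},
\end{equation*}
so that $p_{k+1}=p_{k}+t_{k}h$ and $|p_{k}|=(q^{k}+q^{-k})|h|$. Define
\begin{equation*}
\mu\equiv\sum_{k\in\mathbb{Z}}t_{k}^{-s}\,\delta_{y_{k}},\qquad
y_{k}\equiv a-\frac{p_{k}}{t_{k}}.
\end{equation*}
The distance $|y_{k}-a|=|p_{k}|/t_{k}$ lies between $R|h|$ and $(R+1)|h|$.
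Since $t_{k}$ and $|p_{k}|$ grow like $q^{|k|}$, the measure $\mu$ is finite
and $\sum_{k}|K(p_{k})|<\infty$. Finally $a-y_{k}=p_{k}/t_{k}$ and
$b-y_{k}=p_{k+1}/t_{k}$, so homogeneity gives
\begin{equation*}
\int K(a-y)\,d\mu(y)=\sum_{k\in\mathbb{Z}}K(p_{k})
=\sum_{k\in\mathbb{Z}}K(p_{k+1})=\int K(b-y)\,d\mu(y).\qedhere
\end{equation*}
\end{proof}

Now consider a vector $\mathbf{T}^{\alpha}=\{T_{\ell}^{\alpha}\}_{\ell}$,
finite or infinite, whose components act off the support of $\mu$ by
\begin{equation}
T_{\ell}^{\alpha}\mu(x)=\int K_{\ell}^{\alpha}(x-y)\,d\mu(y),\qquad
K_{\ell}^{\alpha}(w)=\frac{\Omega_{\ell}(w/|w|)}{|w|^{n-\alpha}},
\label{kernel}
\end{equation}
where each $\Omega_{\ell}$ is a bounded Borel function on $\mathbb{S}^{n-1}$.
In the terminology of \cite{SaShUr3}, \emph{strong reversal of
$\omega$-energy} on $J$ asks for a constant $C_{0}$ such that
\begin{equation}
\mathsf{E}(J,\omega)^{2}\,\mathrm{P}^{\alpha}(J,\mu)^{2}\leq C_{0}\,
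\mathbb{E}_{J}^{d\omega(x)}\mathbb{E}_{J}^{d\omega(z)}
\bigl|\mathbf{T}^{\alpha}\mu(x)-\mathbf{T}^{\alpha}\mu(z)\bigr|^{2}
\label{reversal}
\end{equation}
whenever $\gamma\geq2$ is large enough and $\mu$ is a positive measure
supported outside $\gamma J$.

\begin{theorem}[Failure of energy reversal]
\label{main}Let $n\geq2$ and $0\leq\alpha<n$. Let $a\neq b$ be points of a
cube $J\subset\mathbb{R}^{n}$, and put $\omega=\delta_{a}+\delta_{b}$. For
every $\gamma\geq2$ there is a finite positive measure $\mu$ with compact
support outside $\gamma J$, depending only on $n,\alpha,\gamma$ and $J,a,b$,
such that the left side of (\ref{reversal}) is positive, while the right side
is zero for every $C_{0}$ and every vector $\mathbf{T}^{\alpha}$ of the form
(\ref{kernel}).
\end{theorem}

Theorem \ref{known} follows on fixing, say, $a=c_{J}$ and
$b=c_{J}+\frac{1}{4}|J|^{\frac{1}{n}}\mathbf{e}^{1}$. Its hypotheses of
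smoothness, of cancellation and of large $\gamma$ are not used.

The proof in \cite{SaShUr3} allows $\omega$ to be any measure of positive
energy on a line segment. For smooth kernels, our $\mu$ serves for these
measures as well.

\begin{corollary}
\label{line}Let $\mu$ be as in Theorem \ref{main}, and let
$\mathbf{T}^{\alpha}=\{T_{\ell}^{\alpha}\}_{\ell=1}^{N}$ have
$\Omega_{\ell}\in C^{2}(\mathbb{S}^{n-1})$. If $\gamma$ is large in terms of
$C_{0}$ and $\mathbf{T}^{\alpha}$, then (\ref{reversal}) fails for every
$\omega$ such that $\mathsf{E}(J,\omega)>0$ and $\mathbf{1}_{J}\omega$ is
supported on a line parallel to $b-a$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\mu$ from Lemma \ref{shift} with $s=n-\alpha$ and
$R=2\operatorname{diam}(\gamma J)/|b-a|$. Its support is at distance at least
$2\operatorname{diam}(\gamma J)$ from the point $a\in\gamma J$, and so misses
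$\gamma J$. The left side of (\ref{reversal}) is positive because $a\neq b$
and $\mu\neq0$. The right side is zero because $\omega$ charges only $a$ and
$b$, and $\mathbf{T}^{\alpha}\mu(a)=\mathbf{T}^{\alpha}\mu(b)$ by
(\ref{equal}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{line}]
Write $L=|J|^{\frac{1}{n}}$ and $e=(b-a)/|b-a|$, and let $F$ be the real or
imaginary part of some $T_{\ell}^{\alpha}\mu$. Constants $C$ will depend only
on $n$, $\alpha$, $N$ and the $C^{2}$ norms of the $\Omega_{\ell}$. For
$x\in J$ and $y\notin\gamma J$ we have $|x-y|\geq\gamma L/4$ and
$L+|y-c_{J}|\leq C|x-y|$. Hence
\begin{equation*}
|\nabla^{2}F(x)|\leq C\int\frac{d\mu(y)}{|x-y|^{n+2-\alpha}}
\leq\frac{C}{\gamma L^{2}}\,\mathrm{P}^{\alpha}(J,\mu),\qquad x\in J.
\end{equation*}
As $F(a)=F(b)$, Rolle's theorem gives a zero of $\partial_{e}F$ in $J$.
Therefore $|\partial_{e}F|\leq C(\gamma L)^{-1}\mathrm{P}^{\alpha}(J,\mu)$ on
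all of $J$, and
\begin{equation*}
\bigl|\mathbf{T}^{\alpha}\mu(x)-\mathbf{T}^{\alpha}\mu(z)\bigr|
\leq\frac{C}{\gamma}\,\frac{|x-z|}{L}\,\mathrm{P}^{\alpha}(J,\mu)
\end{equation*}
whenever $x,z\in J$ and $x-z$ is parallel to $e$. Squaring and averaging, we
find that the right side of (\ref{reversal}) is at most $CC_{0}\gamma^{-2}$
times the left side, which is positive and finite. So (\ref{reversal}) fails
when $\gamma^{2}>CC_{0}$.
\end{proof}

\begin{remark}
For odd kernels we can make the transform itself vanish on the support of
$\omega=\delta_{a}+\delta_{b}$, by a symmetrization like the one in the
example of \cite{LaWi}. Let $\mu^{\ast}$ be the image of $\mu$ under
$y\mapsto a+b-y$. Its support is at distance at least
$2\operatorname{diam}(\gamma J)$ from $b$, and so misses $\gamma J$. Oddness
gives $\mathbf{T}^{\alpha}\mu^{\ast}(a)=-\mathbf{T}^{\alpha}\mu(b)$ and
$\mathbf{T}^{\alpha}\mu^{\ast}(b)=-\mathbf{T}^{\alpha}\mu(a)$, so that
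$\mathbf{T}^{\alpha}(\mu+\mu^{\ast})$ is zero at $a$ and at $b$. Thus
(\ref{reversal}) remains false if its double average is replaced by
$\mathbb{E}_{J}^{d\omega}|\mathbf{T}^{\alpha}\mu|^{2}$.
\end{remark}

\begin{remark}
The hypothesis $n\geq2$, which is implicit in \cite{SaShUr3}, enters only in
the choice of $v$. It cannot be dropped, since the Hilbert transform on the
line does reverse energy.
\end{remark}

\section{Appendix}

Nothing above depends on this section, which explains why the determinants in
\cite{SaShUr3} are positive. Let $s>0$ and $z=\frac{s+1}{2}$. The angular
density used there for $s=n-\alpha$ is $\sum_{k\in\mathbb{Z}}
\beta_{|k|}e^{2ik\theta}$, and the determinants are those of the matrices
$[\beta_{|j-k|}]_{j,k=1}^{m}$, where
\begin{equation*}
\beta_{k}\equiv\frac{\Gamma(z)^{2}}{\Gamma(z-k)\Gamma(z+k)}.
\end{equation*}
Put $I_{k}=\int_{-\pi/2}^{\pi/2}\cos^{s-1}\theta\,\cos2k\theta\,d\theta$. For
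$k\geq1$, integrating the identity
\begin{equation*}
\bigl[\cos^{s}\theta\,\sin(2k-1)\theta\bigr]^{\prime}
=\cos^{s-1}\theta\,\bigl\{(z+k-1)\cos2k\theta-(z-k)\cos(2k-2)\theta\bigr\}
\end{equation*}
gives $(z+k-1)I_{k}=(z-k)I_{k-1}$. The $\beta_{k}$ obey the same recursion and
$\beta_{0}=1$, so $\beta_{k}=I_{k}/I_{0}$. This is a form of Cauchy's
classical beta integral. It shows that $[\beta_{|j-k|}]$ is the Gram matrix of
the linearly independent functions $e^{2ik\theta}$ for the measure
$I_{0}^{-1}\cos^{s-1}\theta\,d\theta$ on $(-\frac{\pi}{2},\frac{\pi}{2})$, and
hence has positive determinant.

It also identifies the density as a positive multiple of
$|\cos\theta|^{s-1}$. This is the radial projection of $|y|^{-s-1}$ times
length measure on the two lines $y^{1}=\pm1$ in the plane. So translation
along a line underlies the original example too.

\end{document}
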